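# Short proofs of Ebenfelt's normal form theorems for real hypersurfaces in ℂ³

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Finite nondegeneracy and formal equivalence. 3. The main results. 4. Some examples. 5. Preliminaries. 6. Proof of Theorem A (i). 7. Proof of Theorem A (ii). 8. Proof of Theorem B.

## 1. Introduction

The problem of deciding when two germs of real hypersurfaces are biholomorphically equivalent goes back to Poincaré [P]. At Levi nondegenerate points, Chern and Moser [CM] solved it by a normal form. Ebenfelt [E1] took up the 2-nondegenerate points of hypersurfaces in $\mathbb C^3$. His Theorem A classifies the defining equations to third order. His Theorem B gives a complete formal normal form when the Levi form has rank one.

Later work has built on these theorems. Ebenfelt [E2] treated generic Levi degeneracies in all dimensions. Kolář and Kossovskiy [KK] and Foo, Merker and Ta [FMT] obtained convergent normal forms for the subclass of everywhere Levi degenerate hypersurfaces. Sabzevari [S] completed the partial normal forms of [E1] in rank zero. We know of no second proof of Theorems A and B in their full range.

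We give short proofs of both, based on two observations.

* When the Levi form vanishes, the cubic term determines a pencil of binary quadratic forms, and there are only two such pencils up to equivalence. Once the pencil is normalized, only scalings and either an interchange or a shear remain. This replaces the seven-case computation in [E1, §§7–8].
* In the linearized problem behind Theorem B, the coupled systems are Cauchy problems for an equation $\partial_{\bar w}^l\partial_w^mU=0$ in the $w$-plane. One lemma solves them all. This replaces the eliminations in [E1, §9] and covers the largest case, (A.i.2), which is left to the reader there.

The statements in [E1] need a few corrections. One family is missing from Theorem A and another is listed with repetitions. In Theorem B, existence fails as printed for one type and uniqueness for another. We prove the corrected theorems under the original hypotheses. The changes are listed in §3, and §4 shows why they are needed. All references to [E1] are to the arXiv version.

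The reduction of Theorem B to a linear problem follows [CM] and [E1]. Our grouping of monomials is close to Zaitsev's grouping along lines of multidegrees [Z]. The description of the rank one cubic term by a quadratic form appears in [E2]. The classification of pencils and the expansion of polyanalytic functions (see [B]) are classical, and we prove what we use of them.

## 2. Finite nondegeneracy and formal equivalence

Let $M=\{\rho=0\}$ be a real-analytic hypersurface through $0\in\mathbb C^3$, and let $X_1,X_2$ be a basis of its CR vector fields. It is *2-nondegenerate* at $0$ if the vectors $X^\alpha\rho_Z(0)$ with $|\alpha|\le2$ span $\mathbb C^3$, while those with $|\alpha|\le1$ do not. Here $\rho_Z$ is the holomorphic gradient. A *formal equivalence* from $M$ to $M'=\{\rho'=0\}$ is an invertible formal map $H$ fixing $0$ such that $\rho'(H,\bar H)=u\rho$ for a formal series $u$.

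We use coordinates $(z,w)=(x,y,w)$ and put
$$s=\operatorname{Re}w,\qquad t=|x|^2 .$$
The coordinates are *regular* if $M$ is given by
$$\operatorname{Im}w=\phi(z,\bar z,s),\qquad \phi(z,0,s)=\phi(0,\bar z,s)=0 .$$
Regular holomorphic coordinates always exist [BER2, Theorem 4.2.6]. This is the only result quoted in the proofs of Theorems A and B. Corollary 3.2 also uses the following.

**Theorem 2.1** ([BER1]). *Every formal equivalence between germs of finitely nondegenerate (in particular, 2-nondegenerate) real-analytic hypersurfaces converges.*

## 3. The main results

**Theorem A.** *Let $M\subset\mathbb C^3$ be a real-analytic hypersurface, 2-nondegenerate at $0$. In suitable regular holomorphic coordinates it has one of the following forms.*

(i) *If the Levi form at $0$ has rank one, then*
$$\operatorname{Im}w=|x|^2+2\operatorname{Re}(\bar yQ)+O(|z|^4+|s||z|^2),$$
*where*

| Type | $Q$ |
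|---|---|
| (A.i.1) | $y^2+\gamma x^2$, with $\gamma=0,1$ |
| (A.i.2) | $x^2$ |
| (A.i.3) | $xy$ |

(ii) *If the Levi form at $0$ vanishes, then*
$$\operatorname{Im}w=2\operatorname{Re}K+O(|z|^4+|s||z|^2),$$
*where*

| Type | $K$ | Parameters |
|---|---|---|
| (A.ii.1) | $xy\bar x+rx^2\bar y$ | $r>0$ |
| (A.ii.2) | $xy\bar x+x^2\bar y+ix^2\bar x$ | |
| (A.ii.3) | $xy\bar x+y^2\bar x+\lambda y^2\bar y$ | $\lambda\in\mathbb C\setminus\{0\}$ |
| (A.ii.3′) | $xy\bar x+\lambda y^2\bar y$ | $\lvert\lambda\rvert=1$ |
| (A.ii.4) | $x^2\bar x+\mu x^2\bar y+\nu y^2\bar x+y^2\bar y$ | $\mu,\nu\in\mathbb C$, $\mu\nu\ne1$ |
| (A.ii.5) | $\eta x^2\bar x+x^2\bar y+y^2\bar x$ | $\eta\in\mathbb C$ |

*Taking arguments in $[0,2\pi)$, we can arrange that $|\mu|\ge|\nu|$, with $\arg\mu\ge\arg\nu$ if $|\mu|=|\nu|\neq0$, and that $\arg\eta<2\pi/3$ if $\eta\ne0$. Hypersurfaces with different types or parameters are then inequivalent, even formally.*

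We now fix a type (A.i.$k$) and put $p=2\operatorname{Re}(\bar yQ)$. Give $z,\bar z$ weight one and $w,s$ weight two, and write $O(n)$ for terms of weight at least $n$. Let $\mathcal F$ be the space of real formal series $F(z,\bar z,s)=O(4)$. We consider hypersurfaces
$$\operatorname{Im}w=t+p+F,\qquad F\in\mathcal F. \tag{3.1}$$
Transformations take old coordinates to new ones.

**Normalizations.** Let $\mathcal G$ be the space of formal holomorphic maps
$$v=(f,\,h,\,-2ig),\qquad f=O(3),\quad h=O(2),\quad g=O(4).$$
Write $f=\sum f_\alpha(w)z^\alpha$, and similarly for $g$ and $h$. Let $\mathcal G_0\subset\mathcal G$ be defined by the vanishing at $w=0$ of the following quantities. For $k=1,3$ they are
$$f_\alpha\ \ (|\alpha|=3),\qquad h_\alpha\ \ (|\alpha|=2),\qquad \operatorname{Re}f_{10}'. \tag{3.2}$$
For $k=2$ they are
$$\begin{gathered}f_\alpha',\,f_\alpha'',\,h_\alpha',\,h_\alpha''\ \ (|\alpha|=1),\qquad f_\alpha'\ \ (|\alpha|=2),\qquad f_\alpha,\,f_\alpha'\ \ (|\alpha|=3),\\ \operatorname{Re}f_{10}''',\qquad \operatorname{Im}h_{20}.\end{gathered} \tag{3.3}$$
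Then $\mathcal G=\mathcal G_0\oplus\mathcal Q$, where $\mathcal Q$ is the finite dimensional space on which all the other real Taylor coordinates vanish.

Let $a,b\ne0$ and $c,d$ be complex numbers with
$$\bar b\,Q(ax,cx+by)=|a|^2Q(x,y). \tag{3.4}$$
Put
$$\Lambda=(ax,\ cx+by,\ |a|^2w),\qquad P_0=\Lambda+\Big(dw+\frac{2ia\bar d}{\bar a}x^2-\frac{a\bar c}{\bar b}Q,\ \ 0,\ \ 2ia\bar d\,xw\Big).$$
A *normalization* is a polynomial map $P=P_0+q\circ\Lambda$ with $q\in\mathcal Q$.

**Proposition 3.1.** *A formal transformation $H$ preserves the form (3.1) if and only if $H-P_0\in\mathcal G$ for some $P_0$. It then factors uniquely as $H=T\circ P$, with $T\in\mathrm{id}+\mathcal G_0$ and $P$ a normalization.*

**Normal forms.** Regard $F\in\mathcal F$ as a series in $z,\bar z$ whose coefficients are series in $s$. The space $\mathcal N^k$ consists of those $F$ in which the following *excluded* monomials have coefficient zero.

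For $k=1$ put $\tau=y$, and for $k=3$ put $\tau=x$. The excluded monomials are
$$\begin{aligned}
&\text{(a)}\quad \tau\bar yz^\alpha\ \ (|\alpha|\ge3),\qquad t\tau\bar yz^\alpha\ \ (|\alpha|=2),\qquad t\tau y\bar y;\\
&\text{(b)}\quad z^\alpha\ \ (\text{all }\alpha),\qquad \bar xz^\alpha\ \ (|\alpha|=2\text{ or }|\alpha|\ge4),\qquad t\bar xz^\alpha\ \ (|\alpha|=3),\qquad t\bar xy;\\
&\text{(c)}\quad t\tau y,\quad t\bar x\tau y,\quad t^2x,\quad t,\quad t^2,\quad t^3 .
\end{aligned}\tag{3.5}$$
There is one exception. For $k=3$, instead of excluding $txy\bar y$, we require the coefficients of $xy\bar y$ and $txy\bar y$ to have zero real part.

For $k=2$ the excluded monomials are
$$\begin{aligned}
&\text{(a)}\quad z^\alpha\ \ (\text{all }\alpha),\qquad \bar x^2z^\alpha\ \ (|\alpha|\ge2),\qquad t^3\bar x^2y;\\
&\text{(b)}\quad \bar xz^\alpha\ \ (|\alpha|\ge4),\qquad t^2\bar xz^\alpha\ \ (|\alpha|=2,3),\qquad t^3\bar xy;\\
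&\text{(c)}\quad tx^2,\quad tx,\quad t^4x,\quad t,\quad t^3,\quad t^4,\quad t^5 .
\end{aligned}\tag{3.6}$$
Apart from the exception, these are exactly the spaces of [E1, (3.19)–(3.27)], which are described there by the monomials they allow.

**Theorem B.** *Let $M$ be given by (3.1), of type* (A.i.$k$). *Let $P$ be a normalization, or any other transformation preserving the form (3.1). There is a unique $T\in\mathrm{id}+\mathcal G_0$ such that $T\circ P$ takes $M$ to*
$$\operatorname{Im}w=t+p+N,\qquad N\in\mathcal N^k.$$

**Corollary 3.2.** *Two 2-nondegenerate real-analytic germs in $\mathbb C^3$ with Levi rank one are biholomorphically equivalent if and only if they have the same normal form for some choice of a normalization for each.*

*Proof.* Equivalent germs have the same $Q$, by Theorem A. Compose an equivalence with a map taking the second germ to normal form. The composite takes the first germ to that normal form, and it has a normalization by Proposition 3.1. Conversely, a common normal form gives a formal equivalence, which converges by Theorem 2.1. ∎

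*Remark.* The statements differ from [E1] as follows.

1. The family (A.ii.3′) and the restriction on $\arg\eta$ are added. In (A.ii.4) we write $\nu$ for $\bar\nu$, as in [S], so that the equation agrees with the conditions on $\mu,\nu$.
2. In $\mathcal N^3$, one real condition is exchanged for another. This is the exception above.
3. The condition $\operatorname{Im}h_{20}(0)=0$ is added in (3.3).
4. In the normalizations, the term containing $\bar dx^2$ has the opposite sign, $a=-1$ is allowed when $\gamma=1$, and $q$ is composed with $\Lambda$. For type (A.i.1) these adjustments are already in [E2, §1.1]. They do not restrict Theorem B, which holds for every $P$ preserving (3.1).

## 4. Some examples

These examples explain changes 1–3. They rely on the later sections and are not used there.

**Example 4.1.** The hypersurface $\operatorname{Im}w=(|x|^2+|y|^2)(y+\bar y)$ is 2-nondegenerate of type (A.ii.3′). It therefore belongs to none of the five rank zero families of [E1]. This case is lost in [E1, §7.3] through a division by a coefficient $c_1$ that may vanish.

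In (A.ii.5), the substitution $(x,y)\mapsto(\zeta x,\zeta^2y)$ with $\zeta^3=1$ replaces $\eta$ by $\zeta\eta$.

**Example 4.2.** Take $k=3$, $F=i(x-\bar x)t|y|^2$ and $P=\mathrm{id}$. Suppose that $\mathrm{id}+v$, with $v\in\mathcal G_0$, removes all the monomials (3.5), as [E1] requires. The exception concerns only odd weights, so $v_4=0$ by Lemma 8.1. The new term of weight five is then $F-Lv_5$.

By (8.3), the absence of $x^3y\bar y$ forces $h_{21}(0)=0$. The coefficient of $txy\bar y$ in $Lv_5$ is then the real number $-2\operatorname{Im}h_{01}'(0)$. In $F$ this coefficient is $i$, a contradiction.

**Example 4.3.** For $k=2$, the map $(0,ix^2,0)$ lies in the kernel of the operator $L$ of §8 and satisfies every condition in (3.3) but the last. Without that condition, any real multiple of it could be added to $v_4$ in the construction of $T$, so $T$ would not be unique.

## 5. Preliminaries

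### 5.1. The third order terms

Put $\phi_0(z,\bar z)=\phi(z,\bar z,0)$. In regular coordinates $\phi=\phi_0+O(|s||z|^2)$, and
$$\phi_0=(\text{Levi form})+2\operatorname{Re}K+O(|z|^4),\qquad K=\bar xQ_1(z)+\bar yQ_2(z), \tag{5.1}$$
with quadratic forms $Q_1,Q_2$. Coordinate changes $(z,w)\mapsto(\psi(z),Cw)$ with $C$ real preserve regularity. The models in Theorem A will be reached by such changes alone.

Take $\rho=\phi-\operatorname{Im}w$ and $X_j=\partial_{\bar z_j}-(\rho_{\bar z_j}/\rho_{\bar w})\partial_{\bar w}$, treating $z,\bar z$ as independent. Since $\rho_{\bar z_j}$ vanishes for $z=0$, we have $X^\alpha\rho_Z(0)=\partial_{\bar z}^\alpha\rho_Z(0)$. So a Levi degenerate point is 2-nondegenerate exactly when the vectors $\partial_{\bar z}^\alpha\partial_z\phi_0(0)$, $|\alpha|=1,2$, span $\mathbb C^2$. For Levi form $|x|^2$ this means $Q_2\ne0$. For Levi form zero it means that $Q_1,Q_2$ are linearly independent.

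**Lemma 5.1.** *Suppose that $\phi,\phi'$ have no constant or linear terms, and that $\phi(z,0,0)$ and $\phi'(z,0,0)$ are $O(|z|^4)$. Let $(\Psi,G)$ be a formal equivalence from $\operatorname{Im}w=\phi$ to $\operatorname{Im}w=\phi'$. Then $G(z,0)=O(|z|^4)$, the map $\psi=\Psi(\cdot,0)$ is invertible, and*
$$\phi_0'(\psi,\bar\psi)=u_0\phi_0+O(|z|^4) \tag{5.2}$$
*for a series $u_0$ with $u_0(0)=G_w(0)\in\mathbb R\setminus\{0\}$.*

*Proof.* We have
$$\phi'(\Psi,\bar\Psi,\operatorname{Re}G)-\operatorname{Im}G=u\,(\phi-\operatorname{Im}w).$$
The linear terms show that $G$ has linear part $u(0)w$, with $u(0)$ real. Hence $u(0)\ne0$ and $\psi$ is invertible. Setting $\bar z=w=\bar w=0$ shows that a unit times $G(z,0)$ is $O(|z|^4)$. Setting only $w=\bar w=0$ then gives (5.2). ∎

### 5.2. A Cauchy problem

Here $s,t$ are independent real variables and $w=s+it$. Let $\mathcal A_l$ be the space of formal series $A=\sum_{j<l}t^ju_j(w)$. Since $\bar w=w-2it$, these are the series in $w,\bar w$ of degree less than $l$ in $\bar w$, and
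$$u_j=\frac{(-2i)^j}{j!}\,\partial_{\bar w}^jA\,\Big|_{\bar w=w}. \tag{5.3}$$

**Lemma 5.2.** (a) *Every series in $s,t$ is congruent modulo $t^{l+m}$ to a sum $A+\bar B$ with $A\in\mathcal A_l$, $B\in\mathcal A_m$. The pair is unique up to replacement by $(A+E,B-\bar E)$, where $E$ is any polynomial of degree less than $l$ in $\bar w$ and less than $m$ in $w$.*

(b) *Every real series is congruent modulo $t^{2l}$ to $2\operatorname{Re}A$ with $A\in\mathcal A_l$. Here $A$ is unique up to adding $iE$, where $E$ is any real polynomial of degree less than $l$ in each of $w,\bar w$.*

*Proof.* Inspection of monomials shows that $\mathcal A_l+\overline{\mathcal A_m}$ is the kernel of $\partial_{\bar w}^l\partial_w^m$, and that $\mathcal A_l\cap\overline{\mathcal A_m}$ consists of the polynomials $E$ in (a). The operator has order $l+m$ and contains $\partial_t^{l+m}$ with nonzero coefficient. So the first $l+m$ Taylor coefficients in $t$ of an element of its kernel are arbitrary, and they determine the rest. This proves (a).

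If $l=m$ and the given series is real, then $A+\bar B$ is real by uniqueness, so it equals $\operatorname{Re}(A+B)$. Also, $\operatorname{Re}A=0$ forces $A\in\mathcal A_l\cap\overline{\mathcal A_l}$. This proves (b). ∎

## 6. Proof of Theorem A (i)

A linear change makes the Levi form $|x|^2$. Substituting $x-Q_1$ for $x$ removes $Q_1$ from (5.1) and leaves $Q=Q_2\ne0$. The map $(ax,cx+by,|a|^2w)$, followed by another such substitution, replaces $Q$ by the form $Q'$ with
$$\bar b\,Q'(ax,cx+by)=|a|^2Q(x,y). \tag{6.1}$$

Conversely, every equivalence yields (6.1). The quadratic terms of (5.2) show that $\psi$ has linear part $(ax,cx+by)$ and that $u_0(0)=|a|^2$. The terms $\bar yz^\alpha$ with $|\alpha|=2$ then give (6.1).

A shear $y\mapsto y+cx$ brings $Q$ to $e_1y^2+e_2x^2$, $e_1xy$ or $e_1x^2$, with $e_1\ne0$. By (6.1), scalings divide the coefficients of $y^2$, $xy$, $x^2$ by
$$b|b|^2/|a|^2,\qquad |b|^2/\bar a,\qquad \bar ba/\bar a .$$
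Each factor takes every nonzero value. The first and third can be prescribed together, by choosing $|b|$, $\arg b$, $|a|$, $\arg a$ in that order. So $Q$ reduces to $y^2$, $y^2+x^2$, $x^2$ or $xy$. These four forms are distinguished by their rank and by divisibility by $x$, both of which (6.1) preserves. ∎

## 7. Proof of Theorem A (ii)

By Lemma 5.1, we must classify $K$ under linear substitutions in $z$. The real factor $u_0(0)$ is absorbed by a real dilation.

The plane $W=\langle Q_1,Q_2\rangle$ transforms by the same substitution as $K$. It contains a nonzero square, since the discriminant has a nontrivial zero on it. Take this square to be $x^2$. Completing the square in a second generator gives
$$W=\langle x^2,y^2\rangle\qquad\text{or}\qquad W=\langle x^2,xy\rangle .$$
Only the second plane has a common factor, so the two are inequivalent. It remains to classify $K$ under the stabilizer of each.

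### 7.1. The case $W=\langle x^2,y^2\rangle$

Write
$$K=x^2(e_1\bar x+e_2\bar y)+y^2(e_3\bar x+e_4\bar y),\qquad e_1e_4\ne e_2e_3 .$$
The only squares in $W$ are the multiples of $x^2$ and of $y^2$. So the stabilizer is generated by the scalings $(ax,by)$ and the interchange of $x$ and $y$. A scaling multiplies $e=(e_1,\dots,e_4)$ termwise by $(a^2\bar a,\,a^2\bar b,\,b^2\bar a,\,b^2\bar b)$. The interchange reverses $e$.

If $e_1e_4\ne0$, exactly one scaling gives $e=(1,\mu,\nu,1)$. The unordered pair $\{\mu,\nu\}$ is thus a complete invariant. This is (A.ii.4).

If $e_1e_4=0$, arrange that $e_4=0$. Then $e_2e_3\ne0$. A scaling gives $e=(\eta,1,1,0)$ exactly when $\bar b=1/(e_2a^2)$ and $a^3=\bar e_3/e_2^2$. So $\eta=e_1a|a|^2$ is determined precisely up to a cube root of unity. The interchange preserves $e_4=0$ only if $\eta=0$. This is (A.ii.5).

### 7.2. The case $W=\langle x^2,xy\rangle$

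Write
$$K=x^2(e_1\bar x+e_2\bar y)+xy(e_3\bar x+e_4\bar y),\qquad e_1e_4\ne e_2e_3 .$$
The stabilizer preserves the line $x=0$, so each of its elements is a shear $y\mapsto y+cx$ followed by a scaling. The shear replaces $e$ by
$$(e_1+e_2\bar c+e_3c+e_4|c|^2,\ \ e_2+e_4c,\ \ e_3+e_4\bar c,\ \ e_4).$$
The scaling multiplies $e$ termwise by $(a^2\bar a,\,a^2\bar b,\,|a|^2b,\,a|b|^2)$.

Suppose that $e_4\ne0$. Exactly one shear makes $e_3=0$. After it, $e_1\ne0$ and only scalings remain.

* If $e_2\ne0$, a scaling gives $(\lambda,1,0,1)$ exactly when $\bar b=1/(e_2a^2)$ and $e_4a=|e_2|^2|a|^4$. There is one solution, so $\lambda$ is a complete invariant.
* If $e_2=0$, scalings multiply $e_1/e_4$ by $|a/b|^2$. We reach $(\lambda,0,0,1)$ for a unique $\lambda$ of modulus one.

After interchanging $x$ and $y$, these are (A.ii.3) and (A.ii.3′).

Suppose that $e_4=0$. Then $r=|e_2/e_3|>0$ is invariant, and a scaling gives $(e_1,r,1,0)$. A shear adds $c+r\bar c$ to $e_1$. If $r\ne1$, this removes $e_1$ and gives (A.ii.1). If $r=1$, it changes $e_1$ by an arbitrary real number. The scalings preserving $e_2=e_3=1$ are those with $a$ real and $b=a^{-2}$, and they multiply $e_1$ by $a^3$. So there are exactly two classes, $e_1=0$ and $e_1=i$. They are (A.ii.1) with $r=1$, and (A.ii.2). ∎

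## 8. Proof of Theorem B

### 8.1. The setup

For $v\in\mathcal G$ and $n\ge4$, let $v_n$ consist of the terms of weights $n-1$, $n-2$, $n$ in $f$, $h$, $g$ respectively.

*Proof of Proposition 3.1.* By Lemma 5.1 and §6, a map preserving (3.1) has the form
$$H=\Lambda+(dw+R(z),\ 0,\ w\ell(z))\mod\mathcal G,$$
where (3.4) holds, $R$ is quadratic and $\ell$ is linear. Such a map preserves (3.1) exactly when the terms of weight three agree, that is, when
$$\operatorname{Im}\big((s+it)\ell\big)=2\operatorname{Re}\Big(\bar a\bar x\big(d(s+it)+R+a\bar cQ/\bar b\big)\Big).$$
The terms containing $s$ give $\ell=2ia\bar dx$. The others give $R=2ia\bar dx^2/\bar a-a\bar cQ/\bar b$. This proves the first assertion.

The equation $H=(\mathrm{id}+v)\circ P$ determines $P_0$, and then reads $q\circ\Lambda+v\circ P=H-P_0$. Thus
$$(q_n+v_n)\circ\Lambda=(H-P_0)_n+\cdots,$$
where the dots involve only $P_0$ and the $q_j,v_j$ with $j<n$. Since $\mathcal G=\mathcal Q\oplus\mathcal G_0$, there is a unique solution by induction. ∎

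To prove Theorem B, replace $M$ by $P(M)$, so that $P=\mathrm{id}$. The map $T=\mathrm{id}+v$ takes (3.1) to an equation of the same form, whose remainder $N$ satisfies
$$t+p+F-2\operatorname{Re}g=|x+f|^2+p\circ T+N\circ T\qquad\text{on }w=s+i(t+p+F).$$
The terms of weight $n\ge4$ give
$$N_n=F_n-Lv_n+\cdots, \tag{8.1}$$
where the dots involve only the $F_j,N_j,v_j$ with $j<n$, and
$$Lv=\Phi+\bar\Phi,\qquad \Phi=(g+\bar xf+p_yh)\big|_{w=s+it}. \tag{8.2}$$
Theorem B now follows from (8.1) and the next lemma, by induction on $n$.

**Lemma 8.1.** *For every $F\in\mathcal F$ of weight $n$, there is a unique $v=v_n\in\mathcal G_0$ with $F-Lv\in\mathcal N^k$.*

We must match the coefficients of $Lv$ and $F$ at the excluded monomials. Every series $U(z,\bar z,s)$ is uniquely a sum
$$U=\sum_\omega\omega\,U[\omega](s,t),$$
where $\omega$ runs over the monomials in $z,\bar z$ not divisible by $x\bar x$. We work with these components.

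Two remarks are used throughout. First, the coefficient of $t^j$ in $u(s+it)$ is $i^ju^{(j)}(s)/j!$. Second, all equations are homogeneous of weight $n\ge4$. So when Lemma 5.2 is applied to the component of $\omega$, only polynomials $E$ with $\omega E=O(4)$ occur. Below, $\xi,\xi_j$ denote complex constants and $r,r_j$ real ones, and $\bar u$ means $\overline{u(w)}$.

### 8.2. Proof of Lemma 8.1 for (A.i.1) and (A.i.3)

Here $p_y=2y\bar y+\bar y^2+\gamma\bar x^2$ if $k=1$, and $p_y=(x+\bar x)\bar y$ if $k=3$.

*Step 1: the monomials* (3.5a). For $|\alpha|\ge2$, formula (8.2) gives
$$\begin{array}{lll}
k=1:&\ Lv[y\bar yz^\alpha]=2h_\alpha,&\ Lv[y^2\bar y]=2h_{01}+\bar h_{01},\\[2pt]
k=3:&\ Lv[x\bar yz^\alpha]=h_\alpha+th_{\alpha+(2,0)},&\ Lv[xy\bar y]=h_{01}+\bar h_{01}+th_{21}.
\end{array}\tag{8.3}$$
The first column determines $h_\alpha$ for $|\alpha|\ge3$, from the coefficient of $t^0$. It then determines $h_\alpha'$ for $|\alpha|=2$, from the coefficient of $t$. For these $\alpha$ we have $h_\alpha(0)=0$ by (3.2).

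The second column determines $h_{01}$. For $k=1$ it prescribes $2h_{01}'-\overline{h_{01}'}$ on the real axis, and $h_{01}(0)=0$ by weight. For $k=3$ the two real conditions prescribe $\operatorname{Re}h_{01}$ and $\operatorname{Im}h_{01}'$ there, and again $h_{01}(0)=0$.

*Step 2: the Cauchy problems.* The monomial $y$ determines $g_{01}$. Now take the rows of the following table in order, with terms already determined omitted. The fourth column lists the $j$ for which $t^j\omega$ is excluded and not yet used.

| $k$ | $\omega$ | $Lv[\omega]$ | $j$ | $(l,m)$ | $E$ |
|---|---|---|---|---|---|
| 1 | $y^2$ | $g_{02}+tf_{12}+\bar h_{00}$ | $0,1,2$ | $(2,1)$ | $\xi\bar w$ |
| 3 | $xy$ | $g_{11}+tf_{21}+\bar h_{00}$ | $0,1,2$ | $(2,1)$ | $\xi\bar w$ |
| 1 | $\bar xy^2$ | $f_{02}+\bar h_{10}$ | $0,1$ | $(1,1)$ | $0$ |
| 3 | $y$ | $t(f_{11}+\bar h_{10})$ | $1,2$ | $(1,1)$ | $0$ |
| 1, 3 | $x$ | $g_{10}+tf_{20}+\bar f_{00}$ | $0,1,2$ | $(2,1)$ | $0$ |
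| 1, 3 | $1$ | $2\operatorname{Re}(g_{00}+tf_{10})$ | $0,1,2,3$ | $(2,2)$ | $rw\bar w$ |

Lemma 5.2 solves each row, up to the polynomial $E$ shown. In the fourth row it is applied after division by $t$, and the weight condition is $tyE=O(4)$.

By (5.3), $E=\xi\bar w$ adds $-2i\xi$ to $f_{12}$ or $f_{21}$, and $E=rw\bar w$ adds $2rw$ to $f_{10}$. So (3.2) selects exactly one solution in each row.

*Step 3: the rest.* All of $h$ is now known, and (3.5a) and (3.5c) are used up. The remaining monomials of (3.5b) correspond one to one to the remaining unknowns: $z^\alpha$ to $g_\alpha$, and $t^j\bar xz^\alpha$ to $f_\alpha$.

These monomials lie in components with $\omega$ divisible by $y$ or $x^2$, to which $\overline{g+\bar xf}$ does not contribute. Hence $z^\alpha$ determines $g_\alpha$, and then $t^j\bar xz^\alpha$ determines $f_\alpha^{(j)}$. Here $j=0$, except that $j=1$ when $|\alpha|=3$ or $z^\alpha=y$. In those cases $f_\alpha(0)=0$, by (3.2) or by weight. ∎

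### 8.3. Proof of Lemma 8.1 for (A.i.2)

Here $\Phi=g+\bar xf+\bar x^2h$. Among the components containing monomials (3.6), the series $\bar\Phi$ contributes only to $\omega=1,x,x^2$.

*Step 1: the Cauchy problems.* These three components are as follows.

| $\omega$ | $Lv[\omega]$ | $j$ | $(l,m)$ |
|---|---|---|---|
| $x^2$ | $g_{20}+tf_{30}+t^2h_{40}+\bar h_{00}$ | $0,\dots,3$ | $(3,1)$ |
| $x$ | $g_{10}+tf_{20}+t^2h_{30}+\bar f_{00}+t\bar h_{10}$ | $0,\dots,4$ | $(3,2)$ |
| $1$ | $2\operatorname{Re}(g_{00}+tf_{10}+t^2h_{20})$ | $0,\dots,5$ | $(3,3)$ |

Lemma 5.2 solves each row. Using (5.3), we check that (3.3) selects exactly one solution.

* For $\omega=x^2$ we have $E=\xi_1\bar w+\xi_2\bar w^2$. This adds $-2i(\xi_1+2\xi_2w)$ to $f_{30}$. The conditions on $f_{30}(0)$ and $f_{30}'(0)$ fix $\xi_1,\xi_2$.
* For $\omega=x$ we have $E=\xi_1\bar w^2+\xi_2w\bar w+\xi_3w\bar w^2$. This adds $2i(\bar\xi_2w+\bar\xi_3w^2)$ to $h_{10}$ and $-2i(2\xi_1+\xi_2)$ to $f_{20}'(0)$. The conditions on $h_{10}'(0)$, $h_{10}''(0)$, $f_{20}'(0)$ fix $\xi_2,\xi_3,\xi_1$.
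* For $\omega=1$ we have $E=2\operatorname{Re}(\xi_1\bar w^2+\xi_2w\bar w^2)+r_1w^2\bar w^2+r_2t^2$. This adds $4\xi_1w+(4\xi_2+2\bar\xi_2)w^2+4r_1w^3$ to $f_{10}$ and $i(r_2-4\xi_1)$ to $h_{20}(0)$. The conditions on $f_{10}'(0)$, $f_{10}''(0)$, $\operatorname{Re}f_{10}'''(0)$, $\operatorname{Im}h_{20}(0)$ fix $\xi_1,\xi_2,r_1,r_2$.

*Step 2: the rest.* In the other components $Lv=\Phi$, and none of the unknowns of Step 1 appears. The monomial $z^\alpha$ determines $g_\alpha$, and $\bar x^2y^j$ determines $h_{0j}$ for $j\ge2$. The monomial $t^3\bar x^2y$ determines $h_{01}'''$, while weight and (3.3) say that $h_{01}$ is divisible by $w^3$.

The remaining unknowns come in pairs $f_\alpha,h_\beta$ with $\beta=\alpha+(1,0)$. Up to known terms, the coefficient of $t^j\bar xz^\alpha$ is
$$\frac{i^j}{j!}\big(f_\alpha^{(j)}-ij\,h_\beta^{(j-1)}\big),$$
the second term being absent for $j=0$. Exactly two values of $j$ are excluded. One is $j=1$, by (3.6a), and it gives $h_\beta=-if_\alpha'+(\text{known})$. The other comes from (3.6b):
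$$j=0\ \text{ if }|\alpha|\ge4,\qquad j=2\ \text{ if }|\alpha|=2,3,\qquad j=3\ \text{ if }z^\alpha=y .$$
After substitution for $h_\beta$, it prescribes $(1-j)f_\alpha^{(j)}$. Weight and (3.3) require precisely that $f_\alpha$ be divisible by $w^j$. So there is exactly one solution $f_\alpha,h_\beta$.

This proves Lemma 8.1, and with it Theorem B. ∎

*Remark.* In [E1, (3.1)], unlike [E1, §9], the map $T\circ P$ expresses the old coordinates in terms of the new. Theorem B holds with that reading too. The recursion becomes $N_n=|a|^{-2}(Lv_n)\circ\Lambda+\cdots$, so it suffices that $\Lambda$ preserve $L\mathcal G_0$.

Now (3.4) gives $c=0$ unless $Q=x^2$. Hence $(Lv)\circ\Lambda=|a|^2L\tilde v$, where $(\tilde f,\tilde h,\tilde g)=(f/a,\,h/b,\,g/|a|^2)\circ\Lambda$. Passing to $\tilde v$ preserves the conditions (3.2) and (3.3), except those on a real or imaginary part. These are restored by adding the elements of $\ker L$ given by $E=rw\bar w$ in §8.2 and by $E=r_1w^2\bar w^2+r_2t^2$ in §8.3.
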